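\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\frkp}{\mathfrak p}
\newcommand{\frkD}{\mathfrak D}
\newcommand{\bk}{\mathbf k}
\newcommand{\bL}{\mathbf L}
\newcommand{\SK}{\mathscr I_2}
\newcommand{\AI}{\mathscr A^{(I)}_4}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\mathrm{ev}}
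\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}

\begin{document}

\title[A short proof of a theorem on Harder's conjecture]{A short proof of the theorem of Atobe, Chida, Ibukiyama, Katsurada and Yamauchi on Harder's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge4$ be even, let $j$ be a positive multiple of $4$, and let $f$ be a primitive form of level one and weight $2k+j-2$. Atobe, Chida, Ibukiyama, Katsurada and Yamauchi proved Harder's congruence for $f$, under explicit conditions on the prime, by showing that a Klingen--Eisenstein series of degree four is congruent to a lift from degree two. We give a shorter proof of their theorem, under fewer conditions. Their case-by-case study of a nine-dimensional Galois representation is replaced by an orthogonal form of Ribet's lemma and a table of extensions of length two. The same argument covers cuspidal and non-cuspidal eigenforms.
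\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{II}. We begin by recalling that theorem. Fix an even integer $k\ge4$, a positive multiple $j$ of $4$, a primitive form $f=\sum a(n,f)q^n$ in $S_{2k+j-2}(\SL_2(\ZZ))$, and a prime ideal $\frkp$ of its Hecke field $\QQ(f)$. Write $\varGamma^{(n)}$ for the Siegel modular group of degree $n$.

\begin{conjecture}[Harder \cite{Harder}]\label{conj.Harder}
If $\frkp$ is large and divides the algebraic part of $L(k+j,f)$, then some Hecke eigenform $F\in S_{(k+j,k)}(\varGamma^{(2)})$ satisfies
\[
\lambda_F(T(\ell))\equiv a(\ell,f)+\ell^{k-2}+\ell^{k+j-1}
\]
for all primes $\ell$, modulo a prime above $\frkp$.
\end{conjecture}

Put $\bk=(k+j/2,k+j/2,j/2+4,j/2+4)$. Two kinds of eigenform of degree four and weight $\bk$ are relevant. One is the Klingen--Eisenstein lift $[\SK(f)]^{\bk}$ of the Saito--Kurokawa lift $\SK(f)$. The other is the cuspidal lift $\AI(F)$ of an eigenform $F$ of weight $(k+j,k)$. By \cite[Section 4]{I}, a congruence between the two implies Harder's congruence for $F$.

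\begin{theorem}[cf.\ Theorems \ref{th.main} and \ref{th.main2}]\label{th.intro}
Under the conditions of Theorem 5.5 or of Theorem 5.7 of \cite{II}, there is a Hecke eigenform $F\in S_{(k+j,k)}(\varGamma^{(2)})$ with
\[
\AI(F)\equiv_\ev[\SK(f)]^{\bk}\mod\frkp .
\]
In particular, Conjecture \ref{conj.Harder} holds for $f$ and $\frkp$. The condition on cyclotomic class groups in those theorems can be omitted.
\end{theorem}

The proof in \cite{II} starts from a result of \cite{I}, which provides a second eigenform $G$ congruent to $[\SK(f)]^{\bk}$. We start from the same point. The real task is to show that $G$ is a lift. In \cite{II} this is done by going through the possible dimensions $1,\dots,9$ of the largest irreducible factor of the Galois representation of $G$. In the hardest case one builds a lattice with a prescribed flag of length seven and four non-splitting properties, and computes its Gram matrix block by block. Forms coming from degrees two and three are treated separately, and degree two uses an irreducibility theorem.

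Our argument is as follows. The reduction of the Galois representation of $[\SK(f)]^{\bk}$ consists of the trivial character, the three members of
\[
\PP=\{\bar\rho_f(k+j/2-1),\ \bar\chi^{j/2+1},\ \bar\chi^{-j/2}\},
\]
and their duals. Suppose that an irreducible factor of weight zero attached to $G$ involves a member of $\PP$. Its determinant is trivial, so it also involves a non-member. Ribet's lemma then gives a non-split extension of a member by a non-member, and we show that this extension is orthogonal if its two terms are dual. The theorems of Kato and Herbrand exclude all these extensions. Hence the trivial character is the only tempered summand of the Arthur parameter, and this identifies $G$.

Most of the ingredients come from earlier work. The use of Selmer groups, of the sign theorem \cite{BC11} and of determinants in this problem is due to \cite{II}, which follows Brown \cite{Brown} for the local conditions. The first half of our Lemma \ref{lem.lattice} is Bella\"iche's generalization \cite{Bel} of Ribet's lemma \cite{Ribet}. The principle behind its second half, that an invariant form controls the extensions between dual constituents, appears in \cite{Urban}, \cite[Section 1.8]{BC09} and \cite{Berger}; see also \cite{Sud}.

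The closest argument to ours is that of Katsurada and Takeda \cite{KT}. They too produce an extension between two sets of constituents and use the sign for dual pairs, and they note that this refines the method of \cite{II} and weakens hypotheses. They work on $\mathrm U_{2,2}$, where they prove irreducibility, then conjugate invariance, and then descend to $\QQ$. Their theorem allows more weights, but it imposes conditions on an auxiliary imaginary quadratic field and does not contain Theorem \ref{th.intro}. Our contribution is to show that the single set $\PP$ settles every case in degree four, with no irreducibility theorem and no auxiliary field, and to give a short proof of the orthogonality.

Sections \ref{sec.forms} and \ref{sec.Galois} collect the known results that we need on modular forms and Galois representations. Section \ref{sec.main} states the theorems, and Section \ref{sec.cong} obtains $G$ from \cite{I}. The proof proper is in Sections \ref{sec.prelim} and \ref{sec.proof}, and Appendix \ref{app} compares periods. We use no statement proved in \cite{II}. Like that paper, we rely on Arthur's classification \cite{Arthur}.

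\smallskip
{\sc Notation.} We put
\[
m=j/2,\qquad h=k+m-1 .
\]
Thus $f$ has weight $2h$ and $\bk=(h+1,h+1,m+4,m+4)$, where $m\ge2$ is even and $h\ge m+3$ is odd. The prime number below $\frkp$ is $p$, and we always assume $p>2h$. We say that $\frkp$ divides $x$ if $\mathrm{ord}_\frkp(x)>0$. For a vector-valued Fourier coefficient, $\mathrm{ord}_\frkp$ refers to the integral structure of \cite[Section 2]{I}.

We fix an isomorphism $\CC\cong\bar\QQ_p$ inducing the prime above $\frkp$ at which the congruence under discussion holds. Galois representations have coefficients in a sufficiently large finite extension $K$ of $\QQ_p$, with integers $\OO$, uniformizer $\varpi$ and residue field $\FF$. In particular, their irreducible factors are absolutely irreducible. The cyclotomic character $\chi$ has Hodge--Tate weight $1$, and $M(n)=M\otimes\chi^n$. Lattices are always Galois stable. The \emph{constituents} of a representation over $K$ are the Jordan--H\"older factors of the reduction of a lattice. A representation is \emph{orthogonal} if it has an invariant non-degenerate symmetric bilinear form.

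\section{Siegel modular forms and their $L$-values}\label{sec.forms}

Our conventions are those of \cite[Sections 2--4]{I}. For Hecke eigenforms $G$ and $G'$ of the same weight, $G\equiv_\ev G' \bmod\frkp$ means that their eigenvalues under all integral Hecke operators agree modulo a fixed prime above $\frkp$. The Euler factors of their standard $L$-functions at primes $\ell\ne p$ are then congruent.

The Siegel operator $\Phi$ maps $M_{(k_1,\dots,k_n)}(\varGamma^{(n)})$ to $M_{(k_1,\dots,k_{n-1})}(\varGamma^{(n-1)})$, and its kernel is the space of cusp forms. Suppose that $G$ is an eigenform and $\Phi G\neq0$. By the Zharkovskaya relation, $\Phi G$ is an eigenform, its eigenvalues determine those of $G$, and
\begin{equation}\label{eq.Phi}
L(s,G,\St)=L(s,\Phi G,\St)\,\zeta(s+k_n-n)\,\zeta(s-k_n+n).
\end{equation}

We abbreviate $\EE=[\SK(f)]^{\bk}$. The forms $\SK(f)\in S_{h+1}(\varGamma^{(2)})$ and $\EE\in M_\bk(\varGamma^{(4)})$ are eigenforms, with
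\begin{align}
L(s,\SK(f),\St)&=\zeta(s)L(s+h,f)L(s+h-1,f),\label{eq.SK}\\
L(s,\EE,\St)&=L(s,\SK(f),\St)\prod_{a=m,\,m+1}\zeta(s+a)\zeta(s-a).\label{eq.E}
\end{align}
For an eigenform $F\in S_{(k+j,k)}(\varGamma^{(2)})$ with spinor $L$-function $L(s,F,\SP)$, the lift $\AI(F)$ is the eigenform in $S_\bk(\varGamma^{(4)})$, defined up to a scalar, with
\begin{equation}\label{eq.lift}
L(s,\AI(F),\St)=\zeta(s)L(s+h,F,\SP)L(s+h-1,F,\SP).
\end{equation}

Put $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$ and $\Lambda(s,f,\psi)=\Gamma_\CC(s)L(s,f,\psi)$, omitting the Dirichlet character $\psi$ when it is trivial. Let $\Omega_\pm$ be Kato's periods of $f$, recalled in Appendix \ref{app}. For $1\le r,r'\le 2h-1$ with $r+r'$ odd, the numbers
\[
\bL(r,f)=\frac{\sqrt{-1}^{\,r}\Lambda(r,f)}{\Omega_{(-1)^r}},\qquad
\bL(r,r';f)=\frac{\Lambda(r,f)\Lambda(r',f)}{\sqrt{-1}^{\,r+r'+1}(f,f)}
\]
lie in $\QQ(f)$. The functional equation gives $\bL(2h-r,f)=\pm\bL(r,f)$. We also put
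\[
\bL(s,\SK(f),\St)=\Gamma_\CC(s)\Gamma_\CC(s+h)\Gamma_\CC(s+h-1)\frac{L(s,\SK(f),\St)}{(\SK(f),\SK(f))},
\]
\[
\mathcal C(f)=\zeta(-1-j)\,\zeta(1-j)\,\bL(m+2,\SK(f),\St).
\]
Finally, consider the products $\prod_{g\ne f}(a(n,g)-a(n,f))$, where $g$ runs over the other primitive forms of level one and weight $2h$. They generate an ideal $\frkD_f$ of $\QQ(f)$. Those with $p\nmid n$ generate an ideal $\frkD_f^{(p)}\subset\frkD_f$.

\section{Galois representations}\label{sec.Galois}

Euler factors of Galois representations are formed with the geometric Frobenius. The weights of an automorphic representation of $\mathrm{PGL}_n$ are the eigenvalues of its infinitesimal character.

\begin{theorem}\label{th.Galois}
Let $H\in S_{(k_1,\dots,k_r)}(\varGamma^{(r)})$ be a Hecke eigenform, with $k_r>r$.
\begin{enumerate}
\item There are integers $d_i\ge1$ and self-dual cuspidal representations $\pi_i$ of $\mathrm{PGL}_{n_i}(\mathbb A_\QQ)$ of level one such that
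\[
L(s,H,\St)=\prod_i\prod_{t=0}^{d_i-1}L\bigl(s+\tfrac{d_i-1}2-t,\pi_i\bigr).
\]
The numbers $x+\frac{d_i-1}2-t$, with $x$ a weight of $\pi_i$, are $0,\pm(k_1-1),\dots,\pm(k_r-r)$, each taken once. In its space, $H$ is determined up to a scalar by $L(s,H,\St)$.
\item There is a semisimple representation $W_i$ of $\Gal(\bar\QQ/\QQ)$, unramified outside $p$, whose Euler factors at $\ell\ne p$ are those of $L(s+\frac{d_i-1}2,\pi_i)$. The eigenvalues of the arithmetic Frobenius at $\ell$ on $W_i$ have absolute value $\ell^{(d_i-1)/2}$. The sum
\[
V_H=\bigoplus_i\bigoplus_{t=0}^{d_i-1}W_i(-t)
\]
is self-dual, and crystalline at $p$ with Hodge--Tate weights $0,\pm(k_1-1),\dots,\pm(k_r-r)$.
\item If $d_i=1$, then $W_i$ is self-dual and its self-dual irreducible factors are orthogonal.
\end{enumerate}
\end{theorem}

Part (1) is Arthur's classification in level one; see \cite[Section 8.5]{CL} and \cite[Appendix A]{I}. For (2) see \cite[Theorem 2.1.1]{BLGGT} and \cite[Theorem 8.2.17, Corollary 8.2.19]{CL}. Part (3) is \cite[Corollary 1.3]{BC11}.

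A character of $\Gal(\bar\QQ/\QQ)$ that is crystalline at $p$ and unramified elsewhere is an integral power of $\chi$. So by (2), every irreducible factor $U$ of $W_i$ satisfies
\begin{equation}\label{eq.det}
\det U=\chi^e,\qquad e=\tfrac12(d_i-1)\dim U\in\ZZ .
\end{equation}

\begin{theorem}[{\cite[Proposition 9.1.4]{CL}}]\label{th.descent}
Let $\pi$ be a self-dual cuspidal representation of $\mathrm{PGL}_4(\mathbb A_\QQ)$ of level one, with weights $\pm(h-\frac12)$ and $\pm(m+\frac12)$. Then $L(s,\pi)=L(s+h-\frac12,F,\SP)$ for an eigenform $F\in S_{(k+j,k)}(\varGamma^{(2)})$.
\end{theorem}

Let $(\rho_f,V_f)$ be the representation with $L$-function $L(s,f)$, and let $T_f$ be a lattice in it. Its Hodge--Tate weights are $0$ and $1-2h$, and its determinant is $\chi^{1-2h}$. Let $\Sel(r)$ be the group of classes in $H^1(\ZZ[1/p],(V_f/T_f)(r))$ whose restriction at $p$ comes from the Bloch--Kato subspace $H^1_f(\QQ_p,V_f(r))$.

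\begin{theorem}[{Kato \cite[Theorem 14.5 (3), Proposition 14.21 (2)]{Kato}}]\label{th.Kato}
Suppose that, for a suitable lattice, $\rho_f(\Gal(\bar\QQ/\QQ(\zeta_{p^\infty})))$ contains $\SL_2(\ZZ_p)$. Let $1\le r\le 2h-1$ and $r\ne h$. If $\frkp$ does not divide $\bL(r,f)$, then $\Sel(r)=0$.
\end{theorem}

The hypothesis makes $\bar\rho_f$ absolutely irreducible, so the two groups $H^0$ in Kato's bound are trivial.

\section{Main results}\label{sec.main}

\begin{theorem}\label{th.main}
Assume the following.
\begin{itemize}
\item[(H.1)] $p>2k+j-2$.
\item[(H.2)] $\frkp$ divides $\bL(k+j,f)/\bL(k+j/2,f)$.
\item[(H.3)] There are positive definite half-integral matrices $N_1$ and $N$, of sizes $2$ and $4$, such that $\frkp$ divides neither $\mathcal C(f)\,a(N_1,\SK(f))\,\overline{a(N,\EE)}$ nor the discriminant $D$ of $\QQ(\sqrt{-\det N_1})$.
\item[(H.4)] $\frkp$ does not divide $\frkD_f^{(p)}$.
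\item[(H.5)] For a suitable lattice, $\rho_f(\Gal(\bar\QQ/\QQ(\zeta_{p^\infty})))$ contains $\SL_2(\ZZ_p)$.
\item[(H.6)] $p$ divides none of $\zeta(1-j/2)$, $\zeta(-1-j/2)$, $\zeta(-1-j)$.
\item[(H.7)] $\frkp$ divides none of $\bL(k+j/2,f)$, $\bL(k+j-2,f)$, $\bL(k+j+1,f)$.
\end{itemize}
Then $\AI(F)\equiv_\ev[\SK(f)]^\bk \bmod\frkp$ for some Hecke eigenform $F\in S_{(k+j,k)}(\varGamma^{(2)})$.
\end{theorem}

There is also a version that does not involve Kato's periods.

\begin{theorem}\label{th.main2}
Theorem \ref{th.main} remains true if {\rm(H.7)} is replaced by
\begin{itemize}
\item[(H.7$'$)] $\frkp$ divides neither $\bL(k+j/2,k+j-1;f)$ nor $\bL(k+j-2,k+j+1;f)$.
\end{itemize}
\end{theorem}

\begin{remark}
These theorems contain Theorems 5.5 and 5.7 of \cite{II}, and so give Theorem \ref{th.intro}. In the numbering of that paper, (H.1), (H.3), (H.4), (H.5) and (H.7$'$) are (C.1), (C.3), (C.4), (C.5) and (C.8$'$). Condition (H.2) is (C.2$'$), which follows from (C.2) and (C.8). Condition (H.6) is (C.7) without $\zeta(1-j)$, and (H.7) is (C.8) without the value at $k+j-1$. The class group condition (C.6) is not needed.

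Our $\mathcal C(f)$ is the number $\mathcal C_{8,l}(\SK(f))$ of \cite{II} with $l=j/2+4$. The index $j/2+2$ printed in (C.3) is a misprint: Theorem 6.1, Proposition 6.2 and the examples of \cite{II} all use $l=j/2+4$.
\end{remark}

\section{Congruence for the Klingen--Eisenstein lift}\label{sec.cong}

The following result of \cite{I} comes from the pullback formula for Siegel Eisenstein series.

\begin{theorem}[{\cite[Section 6]{I}}]\label{th.I}
Assume {\rm(H.1)}, {\rm(H.3)} and one of the following.
\begin{itemize}
\item[(a)] {\rm(H.2)} holds, and $\frkp$ divides neither $\frkD_f$ nor $\zeta(1-2h)$.
\item[(b)] $p>2h+2$, and $\frkp$ divides $|a(N_1,\SK(f))|^2\,\bL(m+2,\SK(f),\St)$.
\end{itemize}
Then $M_\bk(\varGamma^{(4)})$ contains a Hecke eigenform $G\notin\CC\EE$ with $G\equiv_\ev\EE\bmod\frkp$.
\end{theorem}

Case (a) is \cite[Theorem 6.13]{I}. Case (b) is the criterion of that section for a general eigenform of degree two, applied to $\SK(f)$. We need (b) only because nothing has been assumed about $\zeta(1-2h)$.

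\begin{proposition}\label{prop.G}
Under {\rm(H.1)--(H.5)}, a form $G$ as in Theorem \ref{th.I} exists.
\end{proposition}

\begin{proof}
If $p$ does not divide $\zeta(1-2h)$, then (a) holds. Otherwise $p\ne 2h+1$ by the von Staudt--Clausen theorem, so $p>2h+2$, and we check (b).

Let $g=\sum c(n)q^n$ be the form in Kohnen's plus space that gives $\SK(f)$. By the Maass and Hecke relations, $a(N_1,\SK(f))$ is an algebraic integer times $c(|D|)$. By \cite{KS} and \cite{KZ} we have, up to powers of $2$ and $3$,
\[
\frac{(\SK(f),\SK(f))}{(g,g)}=\Lambda(h+1,f),\qquad
\frac{|c(|D|)|^2}{(g,g)}=|D|^{h-1/2}\frac{\Lambda(h,f,\psi_D)}{(f,f)},
\]
where $\psi_D$ is the Kronecker character. With \eqref{eq.SK}, this shows that the number in (b) is a $p$-integral multiple of
\[
\zeta(-1-m)\cdot\frac{\Lambda(k+j+1,f)\Lambda(h,f,\psi_D)}{(f,f)}\cdot\frac{\bL(k+j,f)}{\bL(k+j/2,f)} .
\]
The first factor is $p$-integral since $m+2<p-1$. The second is $\frkp$-integral by Lemma \ref{lem.period} (1). The third is divisible by $\frkp$ by (H.2).
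\end{proof}

\section{Preliminary results}\label{sec.prelim}

The first lemma is the only fact about changing lattices that we need.

\begin{lemma}\label{lem.lattice}
Let $U$ be an absolutely irreducible representation of a compact group over $K$, with pairwise non-isomorphic constituents. Let $\PP$ be a set of simple modules containing some, but not all, of them. Then the reduction of some lattice in $U$ has a quotient $E$ which is a non-split extension of simple modules
\begin{equation}\label{eq.ext}
0\to S'\to E\to S\to0
\end{equation}
with $S\in\PP$ and $S'\notin\PP$. If $U$ is orthogonal and $S'\cong S^\vee$, then $E$ is orthogonal.
\end{lemma}

\begin{proof}
For any lattice $L_0$, the image of the group ring contains $\varpi^n\End(L_0)$ for some $n$, by Burnside's theorem. So only finitely many lattices lie in $L_0$ but not in $\varpi L_0$. This justifies the two minimal choices of lattice below.

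Fix $L_0$, and take a minimal lattice $L\subset L_0$ such that $L_0/L$ has no constituent in $\PP$. Every simple quotient of $L$ then lies in $\PP$. Let $Q$ be a shortest quotient of $L/\varpi L$ having a constituent outside $\PP$. If $S'\subset Q$ is simple, then all constituents of $Q/S'$ lie in $\PP$. Hence $S'\notin\PP$, and $S'$ is the only simple submodule of $Q$. Moreover $Q\ne S'$ by the choice of $L$. Any submodule $E\subset Q$ of length two is therefore a non-split extension of the required kind. It is a quotient of its preimage in $L$, which is a lattice.

Now suppose that $U$ is orthogonal and $S'\cong S^\vee$. Inside that preimage, take a minimal lattice $M$ mapping onto $E$. Every proper sublattice of $M$ maps into $S'$, so $M/\varpi M$ has a unique maximal submodule, with quotient $S$. Scale the invariant form so that it is integral on $M$ and non-zero modulo $\varpi$. Let $E_1$ be the quotient of $M/\varpi M$ by the radical of the reduced form. It is orthogonal and has a unique maximal submodule, with quotient $S$. By duality it has a unique simple submodule, isomorphic to $S^\vee\cong S'$.

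Thus $E$ and $E_1$ are quotients of $M/\varpi M$, and every non-zero submodule of either one contains $S'$. Since $S'$ occurs only once in $M/\varpi M$, it is a constituent of neither kernel. So each kernel maps to zero in the other quotient, and $E=E_1$.
\end{proof}

Next we recall what Herbrand's theorem says about extensions of characters.

\begin{lemma}\label{lem.Herbrand}
Let $n$ be even with $2\le n\le p-3$, and suppose that $p$ does not divide $\zeta(1-n)$.
\begin{enumerate}
\item A class in $H^1(\ZZ[1/p],\FF(1-n))$ that vanishes on the inertia group at $p$ is zero.
\item $H^1(\ZZ[1/p],\FF(n))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the $p$-part of the class group of $\QQ(\zeta_p)$, and let $\omega$ be the Teichm\"uller character. The $\omega^{1-n}$-eigenspace of $C$ is zero by Herbrand's theorem \cite[Theorem 6.17]{Wash}. Restriction to $\QQ(\zeta_p)$ is injective on cohomology. It turns a class as in (1) into an equivariant map $C\to\FF(1-n)$, which must vanish.

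By Kummer theory, $H^1(\ZZ[1/p],\FF_p(n))$ is the $\omega^{1-n}$-eigenspace of an extension of $C[p]$ by $\ZZ[\zeta_p,1/p]^\times\otimes\FF_p$. The odd part of the latter group is $\mu_p$, and $\omega^{1-n}\ne\omega$. This proves (2).
\end{proof}

We turn to the conditions at $p$. For $q=p$ or $p^2$, let $G_q$ be the absolute Galois group of the unramified extension $\QQ_q$ of $\QQ_p$. We call a crystalline representation of $G_q$ \emph{short} if its Hodge--Tate weights lie in $[h-p+1,h]$ and no non-zero quotient has $h-p+1$ as its only weight. Up to a twist, this is the notion of \cite[Section 1.1.2]{DFG}. Lattices in short representations, and their subquotients, are also called short. Shortness is preserved by restriction from $G_p$ to $G_{p^2}$.

The functor of Fontaine and Laffaille \cite{FL} is defined on a category of filtered Frobenius modules closed under extensions. It is exact and fully faithful, every short module lies in its essential image, and it takes free objects to lattices in crystalline representations. We need the following standard consequence.

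\begin{lemma}\label{lem.FL}
Let $L_1$ and $L_2$ be short lattices, and let $X$ be a short $\FF[G_q]$-module which is an extension of $L_1/\varpi$ by $L_2/\varpi$.
\begin{enumerate}
\item $X$ is the reduction of a crystalline extension of $L_1$ by $L_2$.
\item If $L_1$ has rank one and $L_2=L_1(-n)$ with $0<n<p-1$, then $X$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_i$ be the filtered Frobenius module of $L_i$. Then $X$ comes from an extension of $D_1/\varpi$ by $D_2/\varpi$, which splits as a filtered module. In bases adapted to the filtrations, such an extension is given by the off-diagonal block of the matrix of the divided Frobenius maps, and this block is arbitrary. The same description applies to extensions of $D_1$ by $D_2$. Lifting the block proves (1).

In case (2) we have $H^1_f(\QQ_q,K(-n))=0$ by \cite[Example 3.9]{BK}. The group $H^1(\QQ_q,\OO(-n))$ is torsion-free because $H^0(\QQ_q,\FF(-n))=0$. So the lifted extension splits.
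\end{proof}

For the rest of this section we assume (H.1) and (H.5)--(H.7). Put $A=\bar\rho_f(h)$. It is absolutely irreducible with determinant $\bar\chi$, so $A^\vee\cong A(-1)$. Put
\[
\PP=\{A,\FF(m+1),\FF(-m)\},\quad \PP^\vee=\{A^\vee,\FF(-m-1),\FF(m)\},\quad \Sigma=\PP\cup\{\FF\}\cup\PP^\vee .
\]
We have $m\ge2$ and $p-1\ge 2m+6$. A comparison of determinants therefore shows that the seven members of $\Sigma$ are distinct, and that
\begin{equation}\label{eq.P}
\PP=\{S\in\Sigma\mid S(-1)\in\Sigma\},\qquad \PP(-1)=\PP^\vee .
\end{equation}
Let $V$ be a representation of $\Gal(\bar\QQ/\QQ)$ with the following property.
\begin{itemize}
\item[(V)] $V$ is semisimple, self-dual, unramified outside $p$, and crystalline at $p$ with distinct Hodge--Tate weights in $[-h,h]$. Its constituents are distinct members of $\Sigma$.
\end{itemize}
We say that $E$ \emph{occurs} in $V$ if $E\cong L/L'$ for lattices $\varpi L\subset L'\subset L$ of $V$. Then $E^\vee$ also occurs in $V$.

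By theorems of Deligne and Fontaine \cite[Theorems 2.5, 2.6]{Edix}, $A$ contains a $G_{p^2}$-stable line $\theta$ of the following kind. If $f$ is ordinary at $\frkp$, then $\theta$ is $G_p$-stable, and inertia acts on $\theta$ and $A/\theta$ by $\bar\chi^h$ and $\bar\chi^{1-h}$. Otherwise $A|_{G_p}$ is irreducible, and inertia acts on $\theta$ by $\omega_2^{h+p(1-h)}$, where $\omega_2$ is a fundamental character of level two. So $\theta$ lifts to a crystalline character $\tilde\theta$ of $G_{p^2}$ with weights $(h,h)$ or $(h,1-h)$. Both $\tilde\theta$ and $\tilde\theta(-1)$ are short.

The next lemma has content only for the extreme prime $p=2h+1$.

\begin{lemma}\label{lem.short}
Let $E$ occur in $V$.
\begin{enumerate}
\item If $A^\vee$ is not a constituent of $E$, then $E$ is a short $G_p$-module.
\item If $E=A\otimes B$ with $\dim B=2$, then $\theta\otimes B$ is a short $G_{p^2}$-module.
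\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $E$ is not short. Then $V$ is not short, so $p=2h+1$ and $V|_{G_p}$ has a quotient which is an unramified twist of $\chi^{-h}$. The kernel is short. Hence there is a $G_p$-equivariant surjection $\phi:E\to\eta$ with short kernel, where $\eta$ is a line on which inertia acts by $\bar\chi^{-h}=\bar\chi^h$.

No character in $\Sigma$ has this restriction to inertia. So $A|_{G_p}$ is reducible and $f$ is ordinary. Moreover $\theta$ is the only $G_p$-stable line in $A$. Otherwise the modular representation $A(h)$ would restrict to $1\oplus\bar\chi$ on inertia. It would then come from a cusp form of level one and weight two \cite[Theorem 4.5]{Edix}, and there is none. Thus $\Hom_{G_p}(S,\eta)=0$ for every $S\in\Sigma$ other than $A^\vee$. This proves (1).

In case (2) we are done if $\phi$ kills $\theta\otimes B$. If it does not, the left kernel of the pairing $\phi:A\otimes B\to\eta$ is stable and does not contain $\theta$, so the pairing is perfect. It identifies $E$ with $\End(B)\otimes\eta$ and $\phi$ with the trace. As $p$ is odd, $\ker\phi$ is isomorphic to the quotient of $E$ by the scalars. The elements of $\theta\otimes B$ have rank at most one, so $\theta\otimes B$ embeds in this quotient.
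\end{proof}

\begin{proposition}\label{prop.split}
Let $E$ occur in $V$ and be an extension \eqref{eq.ext} of members of $\Sigma$. Then $E$ splits in each of the following cases:
\begin{enumerate}
\item $S\in\PP$, $S'\notin\PP$ and $S'\not\cong S^\vee$;
\item $S\in\PP$, $S'\cong S^\vee$ and $E$ is orthogonal;
\item $S=\FF(m+1)$ and $S'=\FF(-m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The class of $E$ lies in $H^1(\ZZ[1/p],\Hom(S,S'))$.

(1) The module $\Hom(S,S')$ is given by the following table. The stars mark the dual pairs, which belong to case (2).
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
S\ \backslash\ S'&\FF&A^\vee&\FF(-m-1)&\FF(m)\\ \hline
A&\bar\rho_f(h-1)&*&\bar\rho_f(k-3)&\bar\rho_f(k+j-2)\\
\FF(m+1)&\FF(-m-1)&\bar\rho_f(k-3)&*&\FF(-1)\\
\FF(-m)&\FF(m)&\bar\rho_f(k+j-2)&\FF(-1)&*
\end{array}
\]
For the entry $\FF(m)$, apply Lemma \ref{lem.Herbrand} (2) and (H.6). For the entries $\FF(-1)$ and $\FF(-m-1)$, the extension splits over $\QQ_p$ by Lemmas \ref{lem.short} (1) and \ref{lem.FL} (2). It then splits by Lemma \ref{lem.Herbrand} (1), since $p$ divides neither $\zeta(-1)$ nor $\zeta(-1-m)$.

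For the other entries we may assume $S=A$, replacing $E$ by $E^\vee$ if necessary. The entry is then $\bar\rho_f(r)$ with $r=h-1$, $k-3$ or $k+j-2$. Since $\bar\rho_f$ is irreducible, the map
\[
H^1(\ZZ[1/p],\bar\rho_f(r))\longrightarrow H^1(\ZZ[1/p],(V_f/T_f)(r))
\]
is injective. By Lemma \ref{lem.short} (1), and Lemma \ref{lem.FL} (1) with $L_1=T_f(h)$, it sends the class of $E$ into $\Sel(r)$. By the functional equation, the three values $\bL(r,f)$ are, up to sign, those in (H.7). So $\Sel(r)=0$ by Theorem \ref{th.Kato}.

(2) The simple module $S'$ is not self-dual, so it is a totally isotropic subspace of $E$, of half the dimension. Choose an isotropic complement. The resulting cocycle takes values in the alternating part $\wedge^2S^\vee$ of $\Hom(S,S^\vee)$. This is zero if $S$ is a character.

If $S=A$, then $\wedge^2A^\vee=\FF(-1)$ is the line of scalars in $\Hom(A,A(-1))$. Hence $E\cong A\otimes B$, where $B$ is an extension of $\FF$ by $\FF(-1)$ unramified outside $p$. By Lemma \ref{lem.short} (2), and Lemma \ref{lem.FL} (2) with $L_1=\tilde\theta$, the extension $\theta\otimes B$ splits over $\QQ_{p^2}$. So does $B$. By Lemma \ref{lem.Herbrand} (1) with $n=2$, $B$ splits over $\QQ$, and therefore so does $E$.

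(3) Here $\Hom(S,S')=\FF(-1-j)$. The argument for the entry $\FF(-m-1)$ applies, because $p$ does not divide $\zeta(-1-j)$.
\end{proof}

\section{Proofs of Theorems \ref{th.main} and \ref{th.main2}}\label{sec.proof}

We first determine all eigenforms congruent to $\EE$.

\begin{theorem}\label{th.class}
Assume {\rm(H.1)} and {\rm(H.4)--(H.7)}. Let $G\in M_\bk(\varGamma^{(4)})$ be a Hecke eigenform with $G\equiv_\ev\EE\bmod\frkp$. Then either $G$ is a lift $\AI(F)$, or $\Phi^2G$ is a non-zero multiple of $\SK(f)$.
\end{theorem}

\begin{proof}
Write $\bk=(k_1,\dots,k_4)$. Let $r\ge0$ be the least integer such that $H=\Phi^{4-r}G$ is non-zero. Then $H$ is a cuspidal eigenform of degree $r$. Put $V=V_H$, or $V=K$ if $r=0$. By \eqref{eq.Phi}--\eqref{eq.E} and the theorems of Chebotarev and Brauer--Nesbitt,
\[
\bar V^{\mathrm{ss}}\oplus\bigoplus_{i=r+1}^4\bigl(\FF(k_i-i)\oplus\FF(i-k_i)\bigr)\cong\bigoplus_{S\in\Sigma}S .
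\]
So $V$ satisfies (V). Both $A$ and $A^\vee$ are constituents of $V$, whence $r\ge2$. Let $\pi_i$, $d_i$ and $W_i$ be as in Theorem \ref{th.Galois}.

We claim that $\pi_i$ is the trivial character whenever $d_i=1$. Suppose that an irreducible factor $U$ of such a $W_i$ has a constituent in $\PP$. The members of $\PP$ have determinants $\bar\chi$, $\bar\chi^{m+1}$ and $\bar\chi^{-m}$, and no non-empty subset of these has trivial product. But $\det U=1$ by \eqref{eq.det}. So $U$ also has a constituent outside $\PP$, and Lemma \ref{lem.lattice} gives a non-split extension $E$ of some $S\in\PP$ by some $S'\notin\PP$.

By Proposition \ref{prop.split} (1) we have $S'\cong S^\vee$. Then $S$ is a constituent of both $U$ and $U^\vee$, which are irreducible factors of $W_i$. Since $S$ occurs only once, $U\cong U^\vee$. So $U$ is orthogonal by Theorem \ref{th.Galois} (3), and $E$ is orthogonal by Lemma \ref{lem.lattice}. This contradicts Proposition \ref{prop.split} (2). Hence $W_i$ has no constituent in $\PP$ and, being self-dual, none in $\PP^\vee$. Its only constituent is $\FF$, so $n_i=1$, which proves the claim.

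If $d_i\ge2$, then $W_i\oplus W_i(-1)\subset V$, so all constituents of $W_i$ lie in $\PP$ by \eqref{eq.P}. If $d_i\ge3$, the same would hold for $W_i(-1)$, whereas $\PP\cap\PP(-1)=\emptyset$. Hence $d_i=2$. Since $\dim V=2r+1$ is odd and $\FF$ occurs at most once, we obtain
\[
V=K\oplus W\oplus W(-1),\qquad W=\bigoplus_{d_i=2}W_i,\qquad \dim W=r .
\]
By \eqref{eq.det}, every irreducible factor of $W$ has even dimension. Thus $r$ is $2$ or $4$. If $W$ were reducible, it would have an irreducible factor with constituents $\FF(m+1)$ and $\FF(-m)$. Lemma \ref{lem.lattice}, applied to this factor and the set $\{\FF(m+1)\}$, would then contradict Proposition \ref{prop.split} (3). So $W$ comes from a single cuspidal representation $\pi$ of $\mathrm{PGL}_r(\mathbb A_\QQ)$, and
\[
L(s,H,\St)=\zeta(s)L(s+\tfrac12,\pi)L(s-\tfrac12,\pi).
\]

Suppose that $r=4$. By Theorem \ref{th.Galois} (1), the weights of $\pi$ are $\pm(h-\frac12)$ and $\pm(m+\frac12)$. So $G=H$ is a lift $\AI(F)$, by Theorem \ref{th.descent} and \eqref{eq.lift}.

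Suppose that $r=2$. The weights of $\pi$ are $\pm(h-\frac12)$, so $\pi$ belongs to a primitive form $g\in S_{2h}(\SL_2(\ZZ))$, and $W=\rho_g(h)$ reduces to $A$. Thus $a(n,g)\equiv a(n,f)$ for all $n$ prime to $p$, and (H.4) forces $g=f$. By \eqref{eq.SK} and Theorem \ref{th.Galois} (1), $\Phi^2G=H$ is a multiple of $\SK(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Suppose that no lift $\AI(F)$ is congruent to $\EE$. By Theorem \ref{th.class}, $\Phi^2$ then maps every eigenform congruent to $\EE$ to a non-zero multiple of $\SK(f)$. This applies to $\EE$ and to the form $G\notin\CC\EE$ of Proposition \ref{prop.G}. So $G$ and $\EE$ have the same Hecke eigenvalues, and $\Phi^2(G-c\EE)=0$ for some $c\in\CC$. Now $G-c\EE$ is a non-zero eigenform congruent to $\EE$ and killed by $\Phi^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main2}]
By Lemma \ref{lem.period} (2), condition (H.7$'$) implies (H.7).
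\end{proof}

\begin{remark}
At primes $\ell\ne p$, Harder's congruence can be read off from the case $r=4$ above. The representation $W(-h)$ has $L$-function $L(s,F,\SP)$, and its constituents are $\bar\rho_f$, $\FF(2-k)$ and $\FF(1-k-j)$.
\end{remark}

\appendix
\section{Kato's periods and the Petersson norm}\label{app}

We assume (H.1), (H.4) and (H.5). The comparison below is essentially known; see \cite{Hida}, \cite[Section 5]{Dum} and \cite[Appendix A]{II}. We need only one inclusion between the two de Rham lattices involved, and it follows from evaluation on the Tate curve.

Let $R$ be the valuation ring of $\frkp$ in $\QQ(f)$, and put
\[
\mathcal H=H^1_{\mathrm{par}}(\SL_2(\ZZ),\mathrm{Sym}^{2h-2}R^2).
\]
Let $\mathcal H_f$ be the projection of $\mathcal H$ to the $f$-eigenspace, and let $\gamma_\pm$ generate the two eigenspaces of complex conjugation on $\mathcal H_f$. Write the Eichler--Shimura class of $f$ as $c_+\gamma_++c_-\gamma_-$, with the signs labelled so that $c_{(-1)^r}$ is the period of $L(r,f)$.

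Kato's periods \cite[pp.\ 249--250]{Kato} compare a de Rham lattice and a Betti lattice, both obtained from a Kuga--Sato variety of auxiliary level prime to $p$. The two lattices correspond under the Fontaine--Laffaille functor, and all lattices in $V_f$ are homothetic. So the auxiliary level affects the periods only by units, and we take it to be $3$. Let $X$ be the smooth proper model over $\ZZ[1/3]$ of this variety, of dimension $2h-1$.

Apply Scholl's projector, average over $\GL_2(\ZZ/3\ZZ)$, and project to the $f$-eigenspace. Since $p>2h$, the image of $H^{2h-1}(X(\CC),R)$ is $\mathcal H_f$; see \cite[Theorem 1.2.1 and Section 4.1]{Scholl}. The image of $H^0(X,\Omega^{2h-1})\otimes R$ is $R\,bf$ for some $b\in\QQ(f)^\times$. Kato's periods are the periods of the generator $bf$, that is, $\Omega_\pm=b\,c_\pm$.

\begin{lemma}\label{lem.period}
Let $1\le r,r'\le 2h-1$.
\begin{enumerate}
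\item Let $\psi$ be a primitive quadratic character of conductor prime to $p$, with $\psi(-1)=(-1)^{r+r'+1}$. Then $\Lambda(r,f)\Lambda(r',f,\psi)/(f,f)$ is $\frkp$-integral.
\item If $r+r'$ is odd and $\frkp$ does not divide $\bL(r,r';f)$, then $\frkp$ divides neither $\bL(r,f)$ nor $\bL(r',f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H.4), for a suitable $n$ the projector onto the $f$-eigenspace,
\[
e=\prod_{g\ne f}\frac{T(n)-a(n,g)}{a(n,f)-a(n,g)},
\]
is a polynomial in $T(n)$ with coefficients in $R$. We draw three consequences.

First, $b\in R$. Indeed, a regular form of top degree on $X$ restricts, on the fibre power of the universal elliptic curve, to a modular form over $\ZZ[1/3]$. Evaluation on the Tate curve shows that its $q$-expansions are $p$-integral. Averaging over a group of order $48$ preserves this property, and so does $e$.

Second, $c_+c_-/(f,f)$ is a $\frkp$-adic unit; this is Hida's argument \cite{Hida}. The cup product on $\mathcal H$ is perfect because $p>2h$, and $e$ is self-adjoint. So $\mathcal H_f=e\mathcal H$ is an orthogonal direct summand, and $\langle\gamma_+,\gamma_-\rangle$ is a unit. Pairing the class of $f$ with its complex conjugate gives $(f,f)=c_+c_-\langle\gamma_+,\gamma_-\rangle$, up to powers of $2$ and $\sqrt{-1}$.

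Third, for $\psi$ trivial or as in (1), the ratio $\Lambda(r,f,\psi)/c_{(-1)^r\psi(-1)}$ is $\frkp$-integral for all $1\le r\le 2h-1$ (cf.\ \cite[Section 1]{Vatsal}). Indeed, the boundary cohomology is Eisenstein and $\bar\rho_f$ is irreducible, so $\gamma_\pm$ lift to $R$-valued modular symbols in the $f$-eigenspace. By Birch's formula, the ratio is a $p$-integral combination of their values.

Part (1) follows from the second and third facts. In case (2), the same two facts show that $\Lambda(r,f)/c_{(-1)^r}$ and $\Lambda(r',f)/c_{(-1)^{r'}}$ are integral, and that their product is not divisible by $\frkp$. So both are units. Hence $\bL(r,f)$ and $\bL(r',f)$ have valuation $-\mathrm{ord}_\frkp(b)\le0$.
\end{proof}

\end{document}
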